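# Singularities of the components of the Emerton–Gee stack for GL₂ over an arbitrary p-adic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime $p$ and every finite extension $K/\mathbf Q_p$, we determine which irreducible components of the reduced Emerton–Gee stack for $\mathrm{GL}_2$ are smooth, which are normal, and which have Gorenstein normalization. We prove that all the normalizations are resolution-rational, hence Cohen–Macaulay. Kansal and Savoie obtained this classification for $K$ unramified and $p>3$.

## 1. Introduction

Let $K/\mathbf Q_p$ have ramification index $e$ and residue field $\mathbf F_q$, where $q=p^f$. Fix a large finite field $\mathbf F$ and index the embeddings $\tau_j:\mathbf F_q\to\mathbf F$ by $j\in\mathbf Z/f$, with $\tau_j^p=\tau_{j-1}$. Let $\omega_j$ be the corresponding fundamental characters, $\bar\chi$ the mod $p$ cyclotomic character, and $\mathrm{ur}_t$ the unramified character with Frobenius eigenvalue $t$.

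Let $\mathcal X$ be the rank two Emerton–Gee stack. The irreducible components $\mathcal X(\sigma)$ of $\mathcal X_{\rm red}$ are labelled by Serre weights. Up to twist, $\sigma=\bigotimes_j\mathrm{Sym}^{n_j}\mathbf F_q^2\otimes_{\tau_j}\mathbf F$ with $0\le n_j\le p-1$. The weight is *Steinberg* if all $n_j=p-1$. Write $X=\mathcal X(\sigma)$, and let $X^\nu$ be its normalization.

A *string* is a run of at least two consecutive indices on which $(n_j)$ reads $(0,p-2,\dots,p-2,p-1)$. A stack is *resolution-rational* if its smooth charts $W$ have resolutions $\pi$ with $R\pi_*\mathcal O=\mathcal O_W$ and $R\pi_*\omega=\omega_W$.

### Previous results

For $K$ unramified and $p>2$, Guzman, Kansal, Kountouridis, Savoie and Wang [GKKSW] showed that most components are smooth. The best previous result is due to Kansal and Savoie [KS, Theorem 1.1]. For **$e=1$ and $p>3$** they prove the following.

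- $X$ is singular exactly when all $n_j=p-2$ or there is a string. In all cases $X^\nu$ is resolution-rational.
- If all $n_j=p-2$, the non-normal locus has codimension $f$ and smooth complement, and $X^\nu$ is not Gorenstein.
- If there is a string, $X$ is normal. It is Gorenstein, equivalently a local complete intersection (lci), exactly when all strings have length two.

Their charts come from [LHMM] and use both hypotheses. For ramified $K$, the papers [Ki, Ba, BLL] study the local geometry of spaces of Breuil–Kisin modules lying over $\mathcal X$. I know of no earlier classification for the components themselves.

### New results

In the following theorems $p$ and $K$ are arbitrary.

**Theorem A.** *For every $\sigma$, the stack $X^\nu$ is resolution-rational, hence Cohen–Macaulay. It is Gorenstein if and only if it is lci.*

For non-Steinberg $\sigma$, put $\varepsilon_j=1$ if $n_j=p-1$ and $\varepsilon_j=0$ otherwise. Set
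$$s_j=n_j+1-p\varepsilon_j,\qquad m_j=e-1+\varepsilon_{j+1},\qquad h_j=s_j+m_j. \tag{1}$$
Put $\mu_j=m_j+1$ if $n_j=0$, and $\mu_j=m_j$ otherwise.

Let $\mathrm{Gr}_\mu$ be the Schubert variety of lattices containing $\mathbf F[[u]]^2$ with colength $\mu$. It is the special fibre of the local model of [DP]. It is normal and lci, and it is smooth exactly when $\mu\le1$.

**Theorem B.** *Let $\sigma$ be non-Steinberg.*

1. *$X$ is non-normal if and only if $e\ge p$, or $p-1-e\le n_j\le p-2$ for all $j$.*
2. *$X$ is smooth if and only if it is normal and either $e=1$ and there is no string, or $e=2$ and $1\le n_j\le p-3$ for all $j$.*
3. *$X^\nu$ fails to be Gorenstein exactly in the following cases:*
   - *(G1) $2\le s_j\le m_j$ for some $j$;*
   - *(G2) $n_j=p-1-e$ for all $j$, equivalently $h_j=p-1$ for all $j$;*
   - *(G3) $e\ge2$ and some $h_j\ge p$, except when $f=1$, $p$ is odd and $h_0=p$;*
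   - *(G4) $e=1$ and there is a string of length at least three.*

   *In all other cases $X^\nu$ is smoothly equivalent to $\prod_j\mathrm{Gr}_{\mu_j}$.*
4. *In case (G2) the non-normal locus has codimension $ef$. If also $e=1$, its complement is smooth.*

**Theorem C.** *Let $\sigma$ be Steinberg. Then $X$ is non-normal if and only if $\bar\chi=\mathrm{ur}_{-1}$, which always holds for $p=2$. The normalization is smooth if $\bar\chi\neq1$, and is not Gorenstein if $\bar\chi=1$.*

So the theorem of [KS] holds unchanged for $p=3$, and for $p=2$ it fails only at the Steinberg weight. For $e\ge3$, no non-Steinberg component is smooth.

### Method

We resolve $X$ by a stack of chains of lattices. For large $e$ the fibres have large dimension, and we do not compute them. Instead we place the resolution in a family of stacks that is closed under passing to certain divisors. We then prove a vanishing theorem for the whole family by induction (Theorem 3). This is the main new ingredient.

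The chains are modelled on Pappas–Rapoport splitting models and on the Frobenius matrices of [GLS]. The quotient presentations and the use of the Bruhat–Tits tree follow [PR]. The construction of the Galois action follows [Ba], and the final duality argument follows [LHMM, KS].

## 2. Stacks of lattices

An étale $\varphi$-module over an $\mathbf F$-algebra $A$ is a family $M=(M_j)_{j\in\mathbf Z/f}$ of finite projective $A((u))$-modules with maps $\Phi:M_{j-1}\to M_j$. These are semilinear for the $A$-linear map $\varphi:u\mapsto u^p$, and their linearizations are isomorphisms. Let $\mathcal R$ be the stack of such modules of rank two.

A *lattice* is a finite projective $A[[u]]$-submodule $x\subset M_j$ that spans $M_j$. We write $\Phi^kx\subset M_{j+k}$ for the lattice spanned by the image of $x$.

We use three standard facts.

- **(F1)** The stack of $M$ with lattices of bounded height is algebraic of finite type. It maps representably and properly to $\mathcal R$, and its scheme-theoretic image is algebraic of finite type ([PR], [EG1, §5.4]). This holds in any rank.
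- **(F2)** The stack $\mathcal X_{\rm red}$ is of finite type and of pure dimension $ef$. A dense open of $\mathcal X(\sigma)$ consists of nonsplit extensions $0\to\chi_1\to\rho\to\chi_2\to0$ with $\chi_1\chi_2^{-1}=\prod\omega_j^{n_j+e}$ on inertia. For Steinberg $\sigma$ these satisfy $\chi_1\chi_2^{-1}=\bar\chi$. Components with the same $(n_j)$ differ by a twist [EG2, §§5.5, 6.5].
- **(F3)** Over finite type $\mathbf F$-algebras, $\mathcal X$ classifies étale $(\varphi,G_K)$-modules and $\mathcal R$ classifies étale $(\varphi,G_{K_\infty})$-modules. Here $K_\infty$ is generated by compatible $p$-power roots of a uniformizer. Restriction gives a map $\mathcal X\to\mathcal R$. Over finite algebras these objects are Galois representations [EG2, §§2.7, 3.6, 3.7].

**Lemma 1.** *Let $L,L'\subset M_j$ be lattices with $\Phi^fL\subset L$ and $u^HL'\subset\Phi^fL'$. The least $t\ge0$ with $u^tL\subset L'$ satisfies $(q-1)t\le H$.*

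*Proof.* We have $u^{t+H}\Phi^fL\subset\Phi^fL'$, and the least such nonnegative exponent is $qt$. ∎

So for $H<q-1$ there is at most one lattice with $u^HL\subset\Phi^fL\subset L$. The same argument shows that, for any $H$ and in any rank, there is at most one lattice with $\Phi^fL=u^HL$.

A proper monomorphism is a closed immersion. Hence the $M$ having a lattice $o=\Phi^fo$ form a closed substack $\mathcal U\subset\mathcal R$. It is the unramified locus $[\mathrm{GL}_2/\mathrm{GL}_2]$, of dimension $0$.

An *edge* is a pair of lattices $x\subset y$ that locally has the form $x=\langle a,b\rangle$, $y=\langle u^{-1}a,b\rangle$. We call $(a,b)$ an adapted basis. Edges starting at $x$ correspond to lines in $u^{-1}x/x$. For $0\le r\le p^k$ put
$$[x,y]_{k,r}=\Phi^kx+u^{p^k-r}\Phi^ky=\langle u^{-r}\Phi^ka,\Phi^kb\rangle .$$
The map $y\mapsto[x,y]_{k,1}$ identifies edges starting at $x$ with edges starting at $\Phi^kx$.

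A *word* $w$ of length $d\ge1$ consists of letters $(k_i,r_i)$ and positions $j_i\in\mathbf Z/f$, for $i\in\mathbf Z/d$, such that
$$k_i\ge0,\qquad \sum k_i=f,\qquad j_{i+1}=j_i+k_i,\qquad 0\le r_i\le q_i:=p^{k_i}.$$
Let $Y_w$ classify $M$ together with edges $x_i\subset y_i$ in $M_{j_i}$ satisfying
$$x_{i+1}=[x_i,y_i]_{k_i,r_i}\quad\text{for all }i.$$
After rescaling lattices, $Y_w$ is closed in a tower of $\mathbf P^1$-bundles over a stack as in (F1). So there is a proper representable map $\pi:Y_w\to Z_w$ onto its scheme-theoretic image in $\mathcal R$.

All the line bundles $\det(x_i/ux_i)$ are canonically isomorphic; call this bundle $\delta$. It descends to $Z_w$, by the uniqueness of the lattice $\wedge^2x_0$ in rank one. We write line bundles additively and *omit powers of $\delta$*. Put
$$\lambda_i=y_i/x_i,\qquad \lambda_I=\sum_{i\in I}\lambda_i,\qquad \kappa=\sum_{i\in\mathbf Z/d}\lambda_i .$$

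**Proposition 2.**

*(a) $Y_w$ is smooth and geometrically irreducible of dimension $d$, with canonical bundle $2\kappa$.*

*(b) If $r_i<q_i$, the condition $y_{i+1}=[x_i,y_i]_{k_i,r_i+1}$ defines a Cartier divisor $D_i$. If $r_i>0$, the condition $y_{i+1}=u^{-1}[x_i,y_i]_{k_i,r_i-1}$ defines a Cartier divisor $E_i$. Their classes are*
$$-D_i=\lambda_i+\lambda_{i+1},\qquad -E_i=\lambda_{i+1}-\lambda_i .$$

*(c) Let $d\ge2$. Forgetting edge $i+1$ identifies $D_i$, respectively $E_i$, with some $Y_{w'}$, up to an automorphism of $\mathcal R$. The word $w'$ replaces letters $i$ and $i+1$ by $(k_i+k_{i+1},\,r_iq_{i+1}\pm r_{i+1})$, and $\lambda_{i+1}$ restricts to $\pm\lambda_i$. The sign is $+$ for $D_i$ and $-$ for $E_i$.*

*Proof.* Let $G=\mathrm{GL}_2[[u]]$, with congruence subgroups $G_l$ and upper triangular Iwahori subgroup $\mathrm{Iw}$. Choose adapted bases. Then
$$(a_{i+1},b_{i+1})=(u^{-r_i}\Phi^{k_i}a_i,\Phi^{k_i}b_i)\,g_i,$$
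where the $g_i\in G$ are arbitrary and determine $M$. Thus $Y_w=[G^d/\mathrm{Iw}^d]$ for the action
$$g_i\mapsto\psi_i(\gamma_i)^{-1}g_i\gamma_{i+1},\qquad \psi_i=\mathrm{Ad}(\mathrm{diag}(u^{r_i},1))\circ\varphi^{k_i}.$$

Since $\prod q_i>1$, we can choose $l_i\ge1$ with $q_il_i-r_i>l_{i+1}$ for all $i$. Given $g_i'\in g_iG_{l_{i+1}}$, the equations $\gamma_{i+1}=g_i^{-1}\psi_i(\gamma_i)g_i'$ have a unique solution in $\prod G_{l_i}$, by $u$-adic contraction. Hence
$$Y_w=\Big[\prod G/G_{l_{i+1}}\Big/\prod \mathrm{Iw}/G_{l_i}\Big]. \tag{2}$$
This gives smoothness, irreducibility and the dimension.

The groups $G/G_l$ have bi-invariant volume forms. So the canonical bundle corresponds to the determinant of the adjoint representation of $\prod\mathrm{Iw}/G_{l_i}$. This is $\prod(\gamma_i)_{11}(0)/(\gamma_i)_{22}(0)$, which proves (a).

The divisors $D_i$ and $E_i$ are given by $(g_i)_{21}(0)=0$ and $(g_i)_{11}(0)=0$. They say that the line $\lambda_{i+1}\subset u^{-1}x_{i+1}/x_{i+1}$ equals a given line, isomorphic to $\lambda_i$ or $\delta-\lambda_i$ respectively. Wedging the two lines gives (b).

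For (c), edge $i+1$ has adapted basis $(u^{-r_i}\Phi^{k_i}a_i,\Phi^{k_i}b_i)$ on $D_i$, and the reversed basis on $E_i$. Substitute these into the condition on $x_{i+2}$. On $E_i$ an extra factor $u^{-r_{i+1}}$ appears. It is removed by rescaling the edges, and one of the maps $\Phi$, by powers of $u$. ∎

## 3. The vanishing theorem

Regard the $\lambda_i$ as a basis of $\mathbf Z^d$. Define $\xi_i,\eta_i\in\mathbf Q^d$ by
$$\eta_i=\xi_i-\lambda_i,\qquad \xi_{i+1}=q_i\xi_i-r_i\lambda_i=(q_i-r_i)\xi_i+r_i\eta_i. \tag{3}$$
Going once around the cycle shows that the solution is unique, and that $(q-1)\xi_i$ is a nonnegative integer combination of the $r_k\lambda_k$.

Let $\mathcal M_w$ be the set of elements of $\mathbf Z^d$ that can be written as $\sum(a_i\xi_i+b_i\eta_i)$ with integers $a_i,b_i\ge0$. We record three properties.

**(M1)** *Such a class is $\pi$-nef, and is $\pi$-ample if all $a_i,b_i>0$.*

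Indeed, on a geometric fibre choose a large fixed lattice $L$ in each $M_j$, and put $\theta(x)=\det(L/x)$. This is the Plücker bundle. For an $A[[u]]$-module $Q$ we have $\varphi^*Q\cong Q^{\oplus p}$ over $A$, so $\theta(\Phi x)=p\theta(x)$. Hence $\theta(x_i)$ and $\theta(y_i)$ satisfy (3), and equal $\xi_i$ and $\eta_i$ rationally. The fibre embeds in the product of the Grassmannians of the $x_i$ and $y_i$, which proves the claim.

**(M2)** *Restriction to $D_i$ or $E_i$ maps $\mathcal M_w$ into $\mathcal M_{w'}$.*

By uniqueness in (3), the classes $\xi_k,\eta_k$ with $k\ne i+1$ restrict to the classes of the same name. The classes $\xi_{i+1}$ and $\eta_{i+1}$ restrict to $(q_i-r)\xi_i+r\eta_i$, with $r=r_i$ and $r=r_i\pm1$ respectively. In each case $0\le r\le q_i$.

**(M3)** *If all $r_i\ge1$, then*
$$\kappa=\sum(\xi_{i+1}-\eta_i)=\sum\big((q_i-r_i)\xi_i+(r_i-1)\eta_i\big)\in\mathcal M_w,$$
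*and the coefficients are not all zero.*

Call a line bundle *acyclic* if its higher direct images under $\pi$ vanish.

**Theorem 3.** *For every word $w$, every $N\in\mathcal M_w$ and every $I\subset\mathbf Z/d$, the bundle $N+\lambda_I$ is acyclic.*

*Proof.* We use induction on $d$.

**Length one.** Let $w=(f,r)$.

- If $r=0$, then $Y_w$ is a $\mathbf P^1$-bundle over $\mathcal U$, and $N+\lambda_I$ has degree at least $-1$ on the fibres.
- If $1\le r\le q-2$, then $x$ is unique by Lemma 1. It determines $y$, since $[x,y]_{f,1}=\Phi^fx+u^{r-1}x$. So $\pi$ is an isomorphism.
- If $r=q-1$, then $\xi=\lambda$ and $\eta=0$. So $\lambda$ is ample and our bundle is $m\lambda$ with $m\ge0$. On $D$ we have $y=\Phi^fy$. Thus $D$ is closed in a $\mathbf P^1$-bundle over $\mathcal U$, with $\lambda=\mathcal O(1)$, and so $m\lambda|_D$ is acyclic. As $-D=2\lambda$, acyclicity of $(m+2)\lambda$ implies that of $m\lambda$. Serre vanishing finishes this case.
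- If $r=q$, our bundle is again $m\lambda$ with $m\ge0$. Write $y=[y,y']_{f,1}$ and replace the edge by $y\subset y'$. This identifies $Y_w$ with $Y_{(f,1)}$ and preserves $\lambda$.

**Two moves.** Let $d\ge2$. We may assume that some $r_k<q_k$. Indeed, suppose all $r_i=q_i$ and choose $i$ with $k_i>0$. Write $y_{i+1}=[y_i,y']_{k_i,1}$ and replace edge $i+1$ by $y_i\subset y'$. Letters $i$ and $i+1$ become $(0,1)$ and $(k_i+k_{i+1},q_{i+1})$, and the $\lambda$'s are unchanged. The old $\xi_{i+1},\eta_{i+1}$ equal $q_i\xi'_{i+1}$ and $(q_i-1)\xi'_{i+1}+\eta'_{i+1}$, so $\mathcal M_w$ can only grow.

Suppose $N\in\mathcal M_w$ and $i+1\notin I$. By (M2) and induction, the restrictions of $N+\lambda_I$ to $D_i$ and $E_i$ are acyclic whenever these divisors are defined. By the restriction exact sequence, it suffices to prove acyclicity after subtracting either divisor.

Think of $I$ as the set of sites occupied by particles. We then have two moves.

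- *Hop.* If $r_i>0$, $i\in I$ and $i+1\notin I$, move the particle from $i$ to $i+1$.
- *Create at $i$.* If $r_i<q_i$ and $i+1\notin I$, add $\lambda_i+\lambda_{i+1}$.

**Case 1: some $r_i=0$.** Call such an $i$ a leaf. Forgetting $y_i$ is a $\mathbf P^1$-bundle through which $\pi$ factors, and $\lambda_i$ has degree $-1$ on its fibres. As $\lambda_i$ occurs in no $\xi_k$, the degree of $N$ on these fibres is $b_i$. We use a second induction, on the sum of the $b_i$ over all leaves.

First we make $I$ contain a leaf. If $I$ is empty, create at a leaf. Otherwise hop a particle with least forward distance to a leaf until it arrives there.

Now let $i\in I$ be a leaf. If $b_i=0$, the bundle has degree $-1$ on the fibres, so all its direct images vanish. If $b_i>0$, then $N+\lambda_i=N+\xi_i-\eta_i$ lies in $\mathcal M_w$. The second induction applies to $(N+\lambda_i)+\lambda_{I\setminus\{i\}}$.

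**Case 2: all $r_i\ge1$.** Fix $k$ with $r_k<q_k$. Let $P(N)$ be the assertion that $N+\lambda_I$ is acyclic for every $I$.

*(i) For $N\in\mathcal M_w$ and any $i$, $P(N+\lambda_i)$ implies $P(N)$.* If $I$ is empty, create at $k$. Then hop the nearest particle to $i$, and write the result as $(N+\lambda_i)+\lambda_{I\setminus\{i\}}$.

*(ii) $P(\kappa)$ implies $P(0)$.* Hops move empty sites backwards. While at least two sites are empty, move two of them to $k$ and $k+1$, and create at $k$. If exactly one is empty, move it to $k+1$ and create at $k$. We end at $\kappa$ or $\kappa+\lambda_k$.

By (ii) and (M3), we may assume that $N$ is given by an expression whose coefficients are not all zero. By (i) and (3), we may alter this expression by the substitutions
$$\eta_i\mapsto\xi_i,\qquad \xi_{i+1}\mapsto(q_i-r_i)\xi_i+r_i\eta_i .$$
Together they turn $\xi_{i+1}$ into $q_i\xi_i$. So we may assume that the expression contains $\xi_0$, and we can turn $\xi_0$ into $q^t\xi_0$ for any $t\ge0$. Since all $r_i\ge1$, one copy of $\xi_0$ can be turned into an expression containing any prescribed $\xi_i$ or $\eta_i$.

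Taking $q^t>2d$, we can therefore turn $\xi_0$ into $\xi_0+\mathcal A$, where all coefficients of $\mathcal A$ are positive. The class $\mathcal A$ is a sum of $\lambda_i$'s, hence integral, and it is ample by (M1). Repeating this, $P(N+m\mathcal A)$ implies $P(N)$ for every $m$. Serre vanishing completes the proof. ∎

## 4. Resolution of a non-Steinberg component

### 4.1 Paths

A *path* is a chain of edges. Let $h\neq0$ and $s$ be tuples with $0\le s_j\le\min(h_j,p)$. Let $Y(h,s)$ classify $M$, lattices $\Lambda_j\subset M_j$, and paths
$$\Phi\Lambda_{j-1}=v_{j,0}\subset\dots\subset v_{j,h_j}=\Lambda_j$$
whose first $s_j$ steps are *straight*. This means that $v_{j,t}=[\Lambda_{j-1},y]_{1,t}$ for $t\le s_j$, for some edge $\Lambda_{j-1}\subset y$.

For each $j$ in turn, list this edge (if $s_j>0$) and then the remaining $h_j-s_j$ steps. Since $\Phi[x,y]_{k,r}=[x,y]_{k+1,pr}$, this identifies $Y(h,s)$ with some $Y_w$ having all $r_i\ge1$. The following are immediate.

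- **(P1)** If $s_j\ge2$, then $Y(h,s)$ is a divisor $D_i$ in the stack obtained by lowering $s_j$ by one. The values $s_j=1$ and $s_j=0$ give the same stack.
- **(P2)** If $s_{j+1}=p$, we may replace $\Lambda_j$ by the lattice $y$ defining that straight part. This is an isomorphism that preserves the $\lambda_i$. It raises $h_j$ by $1$, lowers $h_{j+1}$ by $p$, and sets $s_{j+1}=0$.

For non-Steinberg $\sigma$ define
$$Y=Y\big((n_j+e)_j,(n_j+1)_j\big).$$
Its word has length $ef$, and some $r_k<q_k$. Let $Z\subset\mathcal R$ be its image. By (P2), $Y\cong Y(h,s)$ with $h,s$ as in (1). We write $L_j$ for the lattices in the first description and $\Lambda_j$ for those in the second.

Put $H=\sum_{j=1}^fp^{f-j}h_j>0$, the colength of $\Phi^f\Lambda_0$ in $\Lambda_0$. Let $T$ be the trace of $\Phi^f$ on $\Lambda_j/u\Lambda_j$. It is a function on $Y$ and does not depend on $j$.

For $\alpha,\beta\in\overline{\mathbf F}^\times$, define a split module $M(\alpha,\beta)$ by
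$$\Phi a_{j-1}=a_j,\qquad \Phi b_{j-1}=u^{h_j}b_j,$$
with the right-hand sides multiplied by $\alpha$ and $\beta$ when $j=0$. The lattices $\Lambda_j=\langle a_j,b_j\rangle$ give a point of $Y$ with $T=\alpha$.

### 4.2 Comparison with X

**Proposition 4.** *The map $\pi:Y\to Z$ is birational.*

*Proof.* We have $-2\lambda_{k+1}=D_k+E_k$ and $-2\lambda_{i+1}=-2\lambda_i+2E_i$, so every $-2\lambda_i$ is effective. The class $\mathcal A=(q-1)\sum(\xi_i+\xi_{i+1})$ is ample by (3) and (M1), and it is a sum of $\lambda_i$'s. Every contracted curve therefore lies in one fixed effective divisor of class $-2\mathcal A$. So $\pi$ is generically finite and $\dim Z=ef$.

Remove from $Z$ the lower-dimensional closed substacks $\mathcal U\cap Z$ and $\pi(\{T=0\})$. It suffices to show that the fibre over a remaining point $M$ has at most one point over any Artinian local algebra $A$.

At such a point, $\Phi^f$ has characteristic polynomial $t(t-T)$ modulo $u$, with $T$ a unit. Successive approximation gives a basis of $\Lambda_0$ with
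$$\Phi^fa=Ta,\qquad \Phi^fb=\gamma u^Hb+ca,\qquad \gamma\in A[[u]]^\times. \tag{4}$$
The representation $V$ attached to $M$ is ramified, and it has an unramified line by (4). So its inertia invariants form a line $V_0$, and $a$ spans the submodule corresponding to $V_0\otimes A$.

By uniqueness in rank one, a second $A$-point induces the same lattices on this submodule and on the quotient. Its lattice is therefore $\langle a,b+za\rangle$ with $z\in A((u))$. Stability under $\Phi^f$ makes $T\varphi^f(z)-\gamma u^Hz$ integral. Comparing pole orders shows that $z$ is integral.

So $\Lambda_0$ is unique, and likewise each $\Lambda_j$. The paths are unique because $\Lambda_j/\Phi\Lambda_{j-1}\cong A[u]/u^{h_j}$. ∎

**Proposition 5.** *After a twist of $\sigma$, the map $\pi$ factors as $Y\to X\to Z$, where $Y\to X$ is proper and surjective and $X\to Z$ is finite and birational.*

*Proof.* **The Galois action.** Consider a point of $Y$ over a finite type algebra $A$. Let $C^\flat$ be the tilt of the completed algebraic closure of $K$, and let $\mathcal O_A$ be the $u$-adic completion of $\mathcal O_{C^\flat}\otimes_{\mathbf F_p}A$. Write $\mathrm{val}(z)\ge t$ if $z\in u^t\mathcal O_A$. For $g\in G_K$ we have $g(u)=\zeta_gu$ with $\mathrm{val}(\zeta_g-1)\ge ep/(p-1)$. Put $t_0=1+e/(p-1)$.

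In bases of the $L_j$ adapted to the edges defining the straight parts, Frobenius has matrices
$$C_j=P_j\,\mathrm{diag}(u^{n_j+1},1),\qquad P_j\in M_2(A[[u]]),\quad \det P_j\in u^{e-1}A[[u]]^\times .$$
Matrices $\Theta_j$ define an action of $g$ commuting with Frobenius exactly when
$$\Theta_j=C_j\,\varphi(\Theta_{j-1})\,g(C_j)^{-1}. \tag{5}$$
The matrix
$$C_jg(C_j)^{-1}-1=\big(P_j\,\mathrm{diag}(\zeta_g^{-n_j-1},1)-g(P_j)\big)\,g(P_j)^{-1}$$
has valuation at least $ep/(p-1)-(e-1)=t_0$. Also, if $\mathrm{val}(z)\ge t_0+t$, then
$$\mathrm{val}\big(C_j\varphi(z)g(C_j)^{-1}\big)\ge t_0+pt+(p-1-n_j).$$
Some $n_j$ is less than $p-1$. So iterating (5) from the identity converges, uniformly in $g$, to the unique solution with $\mathrm{val}(\Theta_j-1)\ge t_0$.

Uniqueness gives the cocycle relation and triviality on $G_{K_\infty}$. The congruence condition is independent of the bases of the $L_j$, because $G_K$ acts trivially on $A[[u]]$ modulo $u^{t_0}$. By (F3) we obtain a lift $Y\to\mathcal X_{\rm red}$. If the $C_j$ are triangular or diagonal in some bases, the iteration shows that the $\Theta_j$ are too.

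**Properness and finiteness.** Equivariance of an isomorphism under $G_K$ is a closed condition on $\operatorname{Spec}A$, since each $\mathcal O_A/u^n$ is free over $A$. So $\mathcal X\to\mathcal R$ has closed diagonal, and $Y\to\mathcal X_{\rm red}$ is proper. Let $X'$ be its reduced image. Then $X'\to Z$ is proper and representable.

Let $M$ be a point of $Z$ over a finite field, with representation $V$ and fibre $Y_M$. For an $A$-point of $Y_M$, the Frobenius invariants of $M\otimes\mathcal O_A[1/u]$ are $V\otimes A$. Each $g\in G_K$ therefore defines a morphism $Y_M\to\mathrm{GL}(V)$. As $Y_M$ is proper, this morphism is constant on the points of each geometric connected component. So only finitely many extensions of $V$ to $G_K$ occur. Hence $X'\to Z$ is finite, and it is birational by Proposition 4.

**The label.** The stack $X'$ is irreducible of dimension $ef$, so it is a component. By (4), its general point has an unramified subcharacter, with quotient $\prod\omega_j^{-h_j}=\prod\omega_j^{-(n_j+e)}$ on inertia. Here we use that mod $p$ characters of $G_K$ are determined by their restrictions to $G_{K_\infty}$.

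The unramified part of the ratio of the two characters is given by the function $T/\gamma(0)$. The points over $M(\alpha,\beta)$ show that this function is nonconstant. So $X'$ is not Steinberg, and (F2) identifies it with a twist of $X$. ∎

### 4.3 Rational singularities

We now have $X^\nu=Z^\nu=\operatorname{Spec}_Z\pi_*\mathcal O_Y$. By Theorem 3, Proposition 2(a) and (M3), both $\mathcal O_Y$ and $\omega_Y=2\kappa$ are acyclic.

On a smooth chart $W\to X^\nu$ this gives $R\pi_*\mathcal O=\mathcal O_W$. By Grothendieck duality, $R\pi_*\omega$ is then the dualizing complex of $W$, up to shift. It is concentrated in one degree. Hence **$X^\nu$ is Cohen–Macaulay and resolution-rational**.

## 5. Normality

The condition in Theorem B(1) is equivalent to $h_j\ge p-1$ for all $j$. Indeed, if no $n_j$ equals $p-1$, then $h_j=n_j+e$. Otherwise $\min h_j=e-1$, attained where $\varepsilon_j=1$ and $\varepsilon_{j+1}=0$.

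*Proof of B(1).* Suppose all $h_j\ge p-1$. In $M(\alpha,\beta)$ with $\alpha\ne\beta$, take $\Lambda_j'=\langle ua_j,u^{-1}b_j\rangle$. Then $\Phi\Lambda'_{j-1}=\langle u^pa_j,u^{h_j-p}b_j\rangle$. Divide the first vector by $u$ a total of $p-1$ times, and then the second $h_j-p+1$ times. As $s_j\le p-1$, this path defines a second point of $Y$, at which $T\in\{0,\beta\}$.

The two points over $M(\alpha,\beta)$ give the same split representation of $G_K$ but different values of $T$. If $X$ were normal there, $T$ would descend to $X$ near that point. So $X$ is not normal.

For the converse we first make a general observation. Use (P1) to lower all $s_j$ to $0$. If $h_j>0$ for some $1\le j<f$, apply the inverse of (P2), and repeat. Neither $\Lambda_0$ nor $H$ changes. The process stops, since each use of (P2) increases $\sum h_j$, which is at most $H$.

This embeds $Y$, through a sequence of divisors $D_i$, in the stack $Y'$ of lattices $\Lambda_0$ with a path of length $H$ from $\Phi^f\Lambda_0$ to $\Lambda_0$. At each stage the ambient word has length at least two, and $-D_i=\lambda_{\{i,i+1\}}$ is acyclic by Theorem 3. So $\pi_*\mathcal O_{Y'}\to\pi_*\mathcal O_Y$ is surjective.

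Let $\mathcal C_H$ classify $(M,\Lambda_0)$ such that the position of $\Lambda_0$ relative to $\Phi^f\Lambda_0$ lies in $\mathrm{Gr}_H$. The contraction argument for (2) applies with $G$ replaced by the preimage of $\mathrm{Gr}_H$ in the loop group. It shows that $\mathcal C_H$ is smoothly equivalent to $\mathrm{Gr}_H$, hence normal. The map $Y'\to\mathcal C_H$ is proper, and is an isomorphism over the dense locus where $\Lambda_0/\Phi^f\Lambda_0$ is cyclic. Therefore
$$\pi_*\mathcal O_Y\ \text{ is a quotient of the direct image of }\mathcal O_{\mathcal C_H}\text{ on }\mathcal R. \tag{6}$$

Now suppose some $h_j\le p-2$, say $h_1$. Then $e\le p-1$, so all $h_j\le2p-2$. Thus
$$H\le(p-2)p^{f-1}+2(p^{f-1}-1)=q-2 .$$
By Lemma 1, $\mathcal C_H\to\mathcal R$ is a closed immersion. So (6) gives $\pi_*\mathcal O_Y=\mathcal O_Z$. Hence $Z$ is normal and $X=Z$. ∎

*Proof of B(4).* Here $H=q-1$. We claim that $\mathcal C_H\to\mathcal R$ is a closed immersion away from $\mathcal U$.

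Suppose a geometric fibre contains a point $\Lambda$, and also either a second point $\Lambda'$ or a nonzero tangent vector $\Lambda'$ at $\Lambda$, defined over $\overline{\mathbf F}[\epsilon]$. The two lattices have the same determinant. By Lemma 1, their bases differ by $u^{-1}g$, with $g$ integral and $g(0)\ne0$. The matrices $C,C'$ of $\Phi^f$ satisfy
$$Cg(0)\equiv u^{q-1}g(0)C'(0)\pmod{u^q}.$$
Let $W\neq0$ be the span of the columns of $g(0)$, or of $g(0)/\epsilon$ in the tangent case. Then $o=\Lambda+u^{-1}W$ is stable under $\Phi^f$. The colength of $\Phi^fo$ in $o$ is $(q-1)(1-\dim W)$, which must therefore be zero. So $M\in\mathcal U$, proving the claim.

By (6), $X$ is normal away from $\mathcal U$. If $e=1$, all steps are straight, so the $\Lambda_j$ determine the paths. Applying the claim at every $j$ then shows that $Y\to Z$ is an isomorphism away from $\mathcal U$, so $X$ is smooth there.

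Over a point of $\mathcal U$, Lemma 1 gives $\Lambda_j\subset o_j$, necessarily with colength one. The points of $Y$ over it are thus given by Frobenius-stable lines in $o_0/uo_0$. So the preimage of $\mathcal U$ in $X$ is the image of the irreducible stack $[B/B]$, with $B$ a Borel subgroup. The non-normal points $M(\alpha,\beta)$, $\alpha\neq\beta$, are dense in it. Hence this preimage is exactly the non-normal locus. It is finite and surjective over $\mathcal U$, so it has codimension $ef$. ∎

## 6. The Gorenstein property and smoothness

### 6.1 The non-Gorenstein cases

Suppose $X^\nu$ is Gorenstein. On a smooth chart, $\pi_*\omega_Y=\omega_{X^\nu}$ gives $\omega_Y=\pi^*\omega_{X^\nu}+F$, with $F$ effective and exceptional. By (M1) and (M3), $F$ is $\pi$-nef. The negativity lemma ([KM, Lemma 3.39], valid in every characteristic) says that a nef exceptional divisor is $\le0$. So $F=0$.

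It therefore suffices, in each of the cases (G1)–(G4), to find a $\mathbf P^1$ in a fibre of $\pi$ on which $\kappa$ has positive degree.

**(G1).** Let $s=s_j$, and keep all $\Lambda_i$ fixed. For a varying edge $\Lambda_{j-1}\subset y$, put $z_t=[\Lambda_{j-1},y]_{1,t}$. Begin path $j$ with
$$z_0\subset\dots\subset z_s\subset u^{-1}z_{s-1}\subset\dots\subset u^{-s}z_0 .$$
This is possible because $2s\le h_j$. Keep all other steps fixed.

A suitable $M$ exists: construct each path in $\varphi^*M_{i-1}$, and choose $\Phi$ to carry its end onto $\Lambda_i$. The straight part contributes degree $-1$, and each returning step contributes $1$. So $\deg\kappa=s-1>0$.

For the other cases take $M_j=\mathbf F((u))^2$ and $o=\mathbf F[[u]]^2$. For $\ell\in\mathbf P^1$ put $o^t=\ell[[u]]+u^to$. The standard Frobenius sends $o^t$ to $o^{pt}$. The path $o^p\subset\dots\subset o^0=o$ is straight. Each step $o^t\subset o^{t-1}$ has degree $1$, and the step $uo\subset o^1$ has degree $-1$.

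**(G2).** Take the standard Frobenius and all $\Lambda_j=o^1$. Every $\lambda_i$ has degree $1$.

**(G3) with $f\ge2$, and (G4).** In these cases there are indices $a<b<a+f$ such that

- $m_a\ge1$, or $h_a=s_a=1$;
- $h_j=p-1$ for $a<j<b$;
- $h_b\ge p$.

In (G3) take $a=b-1$. In (G4) let the string run from $a$ to $b+1$.

Take $\Lambda_j=o^1$ for $a\le j<b$, and use the standard Frobenius into $M_j$ for $j\neq a$. For $a<j<b$, use the path $o^p\subset\dots\subset o^1$. Begin path $b$ with $o^p\subset\dots\subset o$. Choose all subsequent steps independently of $\ell$, up to the penultimate lattice of path $a$. Choose the Frobenius into $M_a$ so that this lattice is $uo$, and finish with $uo\subset o^1$.

Path $a$ contributes $-1$. Path $b$ contributes at least $2$, because $s_b\le p-1$. The other contributions are nonnegative, so $\deg\kappa>0$.

**(G3) with $f=1$.** If $h_0>p$, perform the same construction within the single path. In $\varphi^*M$, go straight from $\varphi^*o^1$ to $\varphi^*o$, and then take $h_0-p-1$ fixed steps. Choose $\Phi$ to send the lattice reached to $uo$, and finish at $\Lambda_0=o^1$. Again $\deg\kappa\ge2-1$.

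If $h_0=p=2$, use the standard Frobenius and the path $o^4\subset o^3\subset o^2$. Then $\deg\kappa=2$.

### 6.2 The remaining cases

Assume that none of (G1)–(G4) holds. Let $\overline Y$ classify $M$, lattices $\Lambda_j$, and a straight path of length $s_j$ from $\Phi\Lambda_{j-1}$ whenever $s_j\ge2$. Let $v_j$ be the end of this path, or $\Phi\Lambda_{j-1}$ if $s_j\le1$. We require the position of $\Lambda_j$ relative to $v_j$ to lie in $\mathrm{Gr}_{\mu_j}$.

As for $\mathcal C_H$, the stack $\overline Y$ is smoothly equivalent to $\prod\mathrm{Gr}_{\mu_j}$, and $Y\to\overline Y$ is proper and birational. So $\overline Y$ is normal, and it is proper and birational over $Z$. To prove $\overline Y=X^\nu$, it suffices to show that its geometric fibres over $Z$ are finite.

We work in the Bruhat–Tits trees of the $M_j$, where $\Phi$ multiplies distances by $p$. Two distinct straight paths of length $s$ from the same vertex end at distance $2s$. If both ends lie within $m_j$ of $\Lambda_j$, then $s_j\le m_j$. Since (G1) fails, the $\Lambda_j$ determine the point of $\overline Y$.

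Let $(\Lambda_j)$ and $(\Lambda_j')$ lie in one fibre. Their determinants agree. So their distances are even, say $2t_j$, and $t_j=0$ only if $\Lambda_j=\Lambda_j'$. The triangle inequality gives
$$pt_{j-1}\le t_j+h_j. \tag{7}$$
There are three cases.

*All $h_j\le p-1$.* Since (G2) fails, $H<q-1$ for every choice of base index. By Lemma 1, all $\Lambda_j$ are unique.

*$f=1$, $p$ is odd and $h_0=p$.* By (7), distinct lattices in the fibre are at distance $2$. If there were infinitely many, they would have a common neighbour $z$. The distance from $z$ to $\Phi z$ is congruent to $1+h_0+p$ modulo $2$, so $\Phi z\ne z$. All but at most two neighbours $\Lambda$ of $z$ then satisfy
$$\operatorname{dist}(\Lambda,\Phi\Lambda)=1+\operatorname{dist}(z,\Phi z)+p>h_0 ,$$
a contradiction.

*$e=1$.* Since (G2) fails, some $h_j\le p-2$. So some $t_j=0$, by the bound $H\le q-2$ of §5. All $h_j\le p$, so (7) gives $t_j\le1$ for all $j$.

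Suppose $t_{a-1}=0$, $t_a=\dots=t_{b-1}=1$ and $t_b=0$. By (7), $h_b=p$ and $h_j\ge p-1$ for $a<j<b$. The first equality forces $n_b=p-2$ and $n_{b+1}=p-1$. Working backwards gives $m_j=0$ for $a\le j<b$, and $n_j=p-2$ for $a<j<b$.

Now $\Lambda_a$ and $\Lambda_a'$ are the ends of distinct straight paths from the same vertex. Hence $s_a=t_a=1$, that is, $n_a=0$. This is a string as in (G4), a contradiction. So all $t_j=0$.

This proves B(3).

*Proof of B(2).* By B(3), $X$ is smooth exactly when it is normal, none of (G1)–(G4) holds, and all $\mu_j\le1$. Since $\mu_j\ge e-1$, this forces $e\le2$. The inequalities $\mu_j\le1$ exclude (G1), and normality excludes (G2).

For $e=1$, we have $\mu_j>1$ exactly at the start of a string of length two. Longer strings are (G4).

For $e=2$, all $\mu_j\le1$ exactly when $1\le n_j\le p-2$ for all $j$. Then $h_j=n_j+2$. The exception in (G3) is non-normal, so for normal $X$ the condition (G3) fails exactly when all $n_j\le p-3$. ∎

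## 7. The Steinberg components

After twisting, a dense open of $X$ consists of unramified twists of nonsplit extensions of $1$ by $\bar\chi$. Let $Z^1$ be the finite-dimensional space of cocycles $c:G_K\to\mathbf F(\bar\chi)$. The representations $\left(\begin{smallmatrix}\bar\chi&c\\0&1\end{smallmatrix}\right)$ all factor through one finite group $\Gamma$. Put $\widetilde S=\mathrm{GL}_2\times^BZ^1$, and let $S\subset\mathrm{Hom}(\Gamma,\mathrm{GL}_2)$ be its reduced image. The map $\widetilde S\to S$ is proper.

If $\bar\chi(g)\ne1$ for some $g$, the stable line is the image of $\rho(g)-1$. So $S\cong\widetilde S$ is smooth.

If $\bar\chi=1$, then $\dim Z^1=ef+2$, and $\widetilde S$ is the total space of $\mathcal O(-2)^{ef+2}$ over $\mathbf P^1$ (compare [Sn]). Its ring of functions is
$$\bigoplus_t\mathrm{Sym}^t\big((Z^1)^\vee\big)\otimes H^0(\mathbf P^1,\mathcal O(2t)).$$
This ring is generated by matrix entries. So $S$ is a normal cone, and $\widetilde S\to S$ contracts the zero section.

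The canonical bundle of $\widetilde S$ is the pullback of $\mathcal O(2ef+2)$. Neither it nor $\mathcal O$ has higher cohomology, so $S$ is resolution-rational. By the argument of §6.1, $S$ is not Gorenstein.

Now consider
$$\nu:[\mathbf G_m\times S/\mathrm{GL}_2]\to X,\qquad(t,\rho)\mapsto\mathrm{ur}_t\otimes\rho .$$
It lands in $X$ because the source is reduced and irreducible, and the image contains a dense open of $X$.

**The map $\nu$ is finite.** The components of the reduced rank one stack are $[\mathbf G_m/\mathbf G_m]$ [EG2, §7.2]. So the determinant on $X$ is locally $\bar\chi\,\mathrm{ur}_\Delta$ for a unit $\Delta$. Let $X^+\to X$ be the finite cover $t^2=\Delta$.

The Herr complex is perfect in degrees $[0,2]$ and commutes with base change [EG2, Theorem 5.1.22]. Hence the lines of homomorphisms from the universal object to $\mathrm{ur}_t$ form a stack $P$ that is proper over $X^+$.

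Over a finite local $\mathbf F$-algebra, a point of $P$ is a representation with quotient $\mathrm{ur}_t$ and kernel $\bar\chi\,\mathrm{ur}_t$. So $[\mathbf G_m\times\widetilde S/\mathrm{GL}_2]\to P$ is an equivalence on such points. Both stacks are of finite type, so it is an isomorphism.

It follows that $[\mathbf G_m\times S/\mathrm{GL}_2]\to X^+$ is universally closed. It is also fully faithful on points over finite local algebras. So it is a closed immersion, and $\nu$ is finite and surjective.

**Where $\nu$ is an isomorphism.** It is an isomorphism exactly where it is a monomorphism. We must therefore decide, for finite local $A$, whether $\rho\in S(A)$ and $\mathrm{ur}_t\otimes\rho\in S(A)$ force $t=1$.

Suppose $p$ is odd. Determinants give $t=\pm1$. The value $t=-1$ requires that $\bar\chi=\mathrm{ur}_{-1}$ and that the residual representation be split. When $\bar\chi=\mathrm{ur}_{-1}$ it does occur, for $\rho=\bar\chi\oplus1$.

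Suppose $p=2$. If the residual representation is ramified, the stable line is the image of $\rho(g)-1$ for a suitable $g$ in inertia. It is therefore the same line for both representations. The group $G_K$ acts trivially on it in both, so $t=1$.

On the other hand, the tangent space of the cone $S$ at its vertex is $Z^1\otimes\mathfrak{sl}_2$. In characteristic two, $\mathfrak{sl}_2$ contains the identity. So the scalar representation $\mathrm{ur}_{1+\epsilon}$ lies in $S(\mathbf F[\epsilon])$, and $\nu$ is not a monomorphism.

In every case $\nu$ is finite and birational with normal source, so it is the normalization. It is an isomorphism exactly when $\bar\chi\ne\mathrm{ur}_{-1}$. This proves Theorem C. Together with §4.3 and Theorem B(3), it also proves Theorem A. ∎
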